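\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{The detection cost of embedding QM into an objective framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noncontextual values can be reconciled with quantum mechanics (QM) if measurements may fail to register and the Born rule is read as conditional on detection. We determine how often such a model can register. If a registered outcome must agree with all spectral properties of the measured observable, as in Garola's model, the optimal detection probability in dimension $d$ is $e^{-\Theta(d)}$, and it vanishes in infinite dimension. If it must agree only with the properties describing single outcomes, the optimum tends to $1/e$, and equals $1/e$ in infinite dimension. The lower bounds come from explicit models for all states and all discrete observables. The upper bounds use neither locality nor the Born rule.
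\end{abstract}

The Bell--Kochen--Specker (KS) theorem$^{(1),(2)}$ forbids assigning context-independent values to all the properties of a quantum system. Garola$^{(3)}$ proposed to keep such values by giving every observable a \textit{no-registration} outcome, whose occurrence depends on the hidden properties of the measured object, and by requiring QM to hold only for detected objects. His argument shows where the no-go proofs cease to apply. It assumes, however, that the conditional frequencies can be made equal to the quantum ones, and it does not say how many objects must be lost.

The quantitative results known to us address narrower or different questions. Models and bounds exist for particular correlation experiments$^{(4)-(6)}$ and for finite KS sets.$^{(7)}$ Bell tests can tolerate efficiencies that are exponentially small in the dimension,$^{(8),(9)}$ and exact simulation of QM by finite communication is impossible from dimension four on.$^{(10)}$ These last results rest on the separation of two devices, whereas here registration may depend on both the state and the whole observable. Closest to our subject are the partial KS colourings of Appleby$^{(11)}$ and Granstr\"om,$^{(12)}$ who asked what fraction of all bases can be coloured in high dimension. Their colourings never give the value 1 to two orthogonal rays, and this rule alone confines the rays of value 1 to a set of exponentially small measure.$^{(13)}$ No such rule is available here. An object may possess two orthogonal rays, and either may be registered, by different observables.

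We construct the models explicitly and show that they are optimal, in one case up to the constant in the exponent and in the other asymptotically. The main step is a quantitative KS theorem: a measurable assignment of truth values to projections is consistent on only an exponentially small fraction of the maximal contexts.

Let $\mathcal H$ be a separable complex Hilbert space of dimension $d$, with $2\le d\le\infty$. An \textit{observable} is a finite or countable family $\mathcal A=\{P_i\}$ of nonzero orthogonal projections with sum 1. For a set $\Delta$ of indices we put $P_\Delta=\sum_{i\in\Delta}P_i$. A \textit{model} consists of a measurable space of microstates $\lambda$ and of the following data.

$\mu_\rho$: the probability distribution of $\lambda$ in the quantum state $\rho$.

$v(\lambda,P)\in\{0,1\}$: the value of the property represented by the projection $P$. It is jointly measurable in $\lambda$ and $P$, the projections carrying the Borel sets of the strong operator topology.

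$\xi_i(\lambda,\mathcal A)\ge0$: the probability that a measurement of $\mathcal A$ registers the outcome $i$. It is measurable in $\lambda$, and $1-\sum_i\xi_i\ge0$ is the probability of no registration.

The detection probability is $\eta(\rho,\mathcal A)=\sum_i\int\xi_i\,d\mu_\rho$. Agreement with QM on detected objects means that
\[
\int\xi_i(\lambda,\mathcal A)\,d\mu_\rho(\lambda)=\eta(\rho,\mathcal A)\,\tr(\rho P_i). \tag{1}
\]
A registered outcome must also reveal preexisting values. This can be required in two ways.

(S) \textit{If $\xi_i(\lambda,\mathcal A)>0$, then for every $\Delta$ one has $v(\lambda,P_\Delta)=1$ if and only if $i\in\Delta$.}

(O) \textit{If $\xi_i(\lambda,\mathcal A)>0$, then for every $j$ one has $v(\lambda,P_j)=1$ if and only if $j=i$.}

Condition (S), which involves all spectral projections, is the measurement rule of Ref.~3, with noncontextuality understood in the KS sense. Condition (O) is its restriction to single outcomes. The \textit{efficiency} of a model is the infimum of $\eta(\rho,\mathcal A)$ over all states and observables. Let $\eta_S(d)$ and $\eta_O(d)$ be the suprema of the efficiencies of the models that satisfy Eq.~(1) together with (S) or (O), respectively.

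\medskip
\noindent\textbf{Theorem.} \textit{Let $c=10^{-13}$. There is an absolute constant $C$ such that, for every finite $d\ge2$,}
\[
2^{1-d}\le\eta_S(d)\le 2d\,e^{-cd}, \tag{2}
\]
\[
1/e\le\eta_O(d)\le 1/e+Cd^{-1/4}. \tag{3}
\]
\textit{In infinite dimension, $\eta_S=0$ and $\eta_O=1/e$.}
\medskip

We begin with the two models. The first combines the polar caps of Refs.~11 and 12 with a rejection step like that of Ref.~9. Let $d$ be finite, and let $\lambda=(\rho,\phi)$, where $\phi$ is a uniformly random unit vector. Put $v(\lambda,P)=1$ exactly when $\|P\phi\|^2>1/2$, and let $s(P)$ be the probability of this event. It equals $2^{1-d}$ when $P$ has rank one, so $s(P)\ge2^{1-d}$ for every $P\ne0$. Define
\[
\xi_i(\lambda,\mathcal A)=\frac{2^{1-d}}{s(P_i)}\,\tr(\rho P_i)\,v(\lambda,P_i).
\]
At most one of these numbers is nonzero, and none exceeds 1. If $\|P_i\phi\|^2>1/2$, then $\|P_\Delta\phi\|^2>1/2$ exactly when $i\in\Delta$, so (S) holds. Averaging over $\phi$ gives Eq.~(1) with $\eta=2^{1-d}$.

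The second model works in every dimension. Fix a dense sequence $x_1,x_2,\dots$ of unit vectors. For $P\neq0$, let $m(P)$ be the least $m$ such that $\|Px_m\|^2>1/2$. This label is a Borel function of $P$, and orthogonal projections have different labels. Let $\lambda$ consist of $\rho$ and of independent Poisson processes of unit rate on $[0,1]$, one for each label. Let $K(P)$ be the number of points of the process $m(P)$ that lie in $[0,\tr\rho P]$, with $K(0)=0$. Put $v(\lambda,P)=1$ exactly when $K(P)\ge1$. Register the outcome $i$ exactly when $K(P_i)=1$ and $K(P_j)=0$ for all $j\ne i$. Then (O) holds. The counts $K(P_j)$ are independent Poisson variables with means $p_j=\tr\rho P_j$, so the outcome $i$ has probability
\[
p_ie^{-p_i}\prod_{j\ne i}e^{-p_j}=p_i/e .
\]
This is Eq.~(1) with $\eta=1/e$, and the lower bounds are proved.

Let us turn to the upper bounds. We write $\sigma$ for the unitarily invariant probability measure on unit vectors, orthonormal frames or subspaces, as the case may be. Ordered orthonormal bases $b=(b_1,\dots,b_d)$ are identified with unitary matrices, and each defines the observable $\mathcal A_b=\{|b_i\rangle\langle b_i|\}$. Let $v$ be any Borel function from the projections of $\C^d$ to $\{0,1\}$.

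\medskip
\noindent\textbf{Proposition 1.} \textit{The bases $b$ for which there is an $i$ such that, for all $\Delta$, $v(P_\Delta)=1$ if and only if $i\in\Delta$, form a set of measure at most $2d\,e^{-cd}$.}

\medskip
\noindent\textbf{Proposition 2.} \textit{The bases $b$ for which $v(|b_i\rangle\langle b_i|)=1$ for exactly one $i$ form a set of measure at most $1/e+Cd^{-1/4}$.}
\medskip

These statements imply the theorem. Under (S) or (O), a microstate can be registered by $\mathcal A_b$ only if $b$ lies in the corresponding set for $v(\lambda,\cdot)$. By Fubini's theorem, $\eta(\rho,\mathcal A_b)$ is therefore dominated, for every $\rho$, by a function of $b$ whose average obeys the stated bound. If $\mathcal H$ is infinite-dimensional, write $\mathcal H=\C^n\otimes\mathcal H'$, apply the same argument to the projections $P\otimes1$, and let $n\to\infty$.

To prove Proposition 1 we show that a set of bases and a set of subspaces, neither of them too small, always contain a basis and a subspace spanned by part of that basis. Four lemmas are needed. For a probability density $f$ with respect to $\sigma$, put
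\[
D(f)=\int f\log f\,d\sigma=\int h(f)\,d\sigma,\qquad h(t)=t\log t-t+1\ge0 .
\]
The first lemma is the unitary version of an entropy inequality known for spheres and orthogonal groups.$^{(14),(15)}$ We give the heat-flow proof of those papers for completeness.

\medskip
\noindent\textbf{Lemma 1.} \textit{Let $f$ be a bounded probability density on $U(n)$, let $I_1,\dots,I_l$ be disjoint sets of column indices, and let $f_s$ be the marginal density of the columns in $I_s$. Then $\sum_sD(f_s)\le2D(f)$.}

\smallskip
\noindent\textit{Proof.} Let $K_s$ be the subgroup that fixes the coordinate vectors with indices in $I_s$, so that $f_s(g)=\int_{K_s}f(gk)\,dk$. Give the Lie algebra of $U(n)$ the Hilbert--Schmidt product, and let $\pi_s$ be the projection onto the orthogonal complement of the Lie algebra of $K_s$. It keeps the matrix entries whose row or column index is in $I_s$. Each entry is kept for at most two values of $s$, so $\sum_s|\pi_sY|^2\le2|Y|^2$.

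Suppose first that $f$ is smooth and positive, and take gradients along left-invariant vector fields. Since $f_s$ is right $K_s$-invariant and $\pi_s$ commutes with $\mathrm{Ad}_k$,
\[
\nabla f_s(g)=\int_{K_s}\mathrm{Ad}_k\,\pi_s\nabla f(gk)\,dk .
\]
By the Cauchy--Schwarz inequality, the Fisher information $J(f)=\int|\nabla f|^2/f$ satisfies $J(f_s)\le\int|\pi_s\nabla f|^2/f$. Hence $\sum_sJ(f_s)\le2J(f)$.

For general $f$, let $f^t$ be its evolution under the heat flow of the bi-invariant Laplacian. This flow commutes with taking marginals, $f^t$ is smooth and positive for $t>0$, and $D(f)=\int_0^\infty J(f^t)\,dt$. Integrating the last inequality over $t$ proves the lemma. $\square$
\medskip

From now on $\kappa=10^{-6}$ and $r_0=10^6$. We write $G_r(V)$ for the set of $r$-dimensional subspaces of $V$, and $Q+u$ for the span of a subspace $Q$ and a vector $u$. The next lemma is an isoperimetric inequality for the exchange of one vector. Its bound is of order $\sqrt\kappa$, while the entropy losses to be overcome later are of order $\kappa$.

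\medskip
\noindent\textbf{Lemma 2.} \textit{Let $r\ge r_0$ and $n\ge2r$, and let $Z\subset G_r(\C^n)$ be a Borel set of measure $z=e^{-\kappa r}$. Choose uniformly an orthonormal pair $(u,w)$ and a subspace $Q$ of dimension $r-1$ orthogonal to both. Then}
\[
\Prob(Q+u\in Z,\ Q+w\notin Z)\ge z/30000. \tag{4}
\]

\noindent\textit{Proof.} Let $X$ and $Y$ be independent $n\times r$ matrices with independent standard complex Gaussian entries. Let $F(X)$ be 1 if the column span of $X$ is in $Z$, and 0 otherwise. Then $\E F=z$, and $F(XU)=F(X)$ for all $U\in U(r)$. Put $X_\theta=X\cos\theta+Y\sin\theta$ and
\[
\beta(\theta)=\Prob\big(F(X)=1,\ F(X_\theta)=0\big).
\]

We first bound $\beta$ from below by the rotation argument of Kindler and O'Donnell.$^{(16)}$ Take $\theta=r^{-1/2}$ and $\varphi=1000\,\theta\le1$. All pairs $(X_{j\theta},X_{(j+1)\theta})$ have the same law, so $\beta(\varphi)\le1000\,\beta(\theta)$. Nelson's hypercontractive inequality$^{(17),(18)}$ states that $\E F(X)F(X_\varphi)\le\|F\|_{1+\cos\varphi}^2$. Here the right side equals
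\[
z^{1+\tan^2(\varphi/2)}\le z^{1+\varphi^2/4}=z\,e^{-1/4}.
\]
Thus $\beta(\varphi)\ge z/5$, and
\[
\beta(\theta)\ge z/5000 . \tag{5}
\]

We next compare this small rotation with the replacement of one column. Expand $F$ in complex Hermite polynomials.$^{(18)}$ Invariance under $X\mapsto e^{i\alpha}X$ leaves only components $F_p$ that have the same degree $p$ in the entries and in their conjugates. Hence
\[
\beta(\theta)=\sum_p\big(1-\cos^{2p}\theta\big)\|F_p\|_2^2\le\sum_p\min(1,p/r)\,\|F_p\|_2^2 . \tag{6}
\]
For a unit vector $a\in\C^r$, let $\Pi_a$ be the conditional expectation given $X(1-aa^*)$. If $X'$ is obtained by resampling the first column of $X$, then
\[
\beta_0:=\Prob\big(F(X)=1,\ F(X')=0\big)=\sum_p\langle F_p,(1-\Pi_a)F_p\rangle . \tag{7}
\]
This holds for the first coordinate vector $a$, and therefore for every $a$ by the invariance of $F$.

The component $F_p$ is represented isometrically by a tensor with $p$ factors $\C^n\otimes\C^r$ and $p$ conjugate factors. The operator $\Pi_a$ applies the projection $1-aa^*$, or its conjugate, to the $\C^r$ part of every factor. Let $N_a$ be the sum of the $p$ commuting projections $aa^*$ that act on the first $p$ factors. The range of $\Pi_a$ lies in the kernel of $N_a$. Since $2tN-t^2N^2$ is at most 1 and vanishes at $N=0$, we have
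\[
1-\Pi_a\ge2tN_a-t^2N_a^2
\]
for every real $t$. For uniform $a$ one has $\E\,aa^*=1/r$ and $\E\,aa^*\otimes aa^*=(1+S)/(r(r+1))\le2/r^2$, where $S$ is the swap. With $y=p/r$, this gives $\E N_a=y$ and $\E N_a^2\le y+2y^2$. The choice $t=1/(1+2y)$ yields
\[
\E(1-\Pi_a)\ge\frac{y}{1+2y}\ge\frac13\min(1,y).
\]
By Eqs.~(5)--(7), $\beta_0\ge z/15000$.

Finally, the column spans of $X$ and $X'$ are $Q+u$ and $Q+u'$, where $Q$ is uniform and, given $Q$, the unit vectors $u,u'$ are independent and uniform in $Q^\perp$. Choose $w$ uniformly in the orthogonal complement of $Q+u+u'$. If $Q+u\in Z$ and $Q+u'\notin Z$, then either $Q+u\in Z$ and $Q+w\notin Z$, or $Q+w\in Z$ and $Q+u'\notin Z$. Each alternative has the probability that appears in Eq.~(4), which is therefore at least $\beta_0/2$. $\square$
\medskip

We now let a set of subspaces grow by taking the union of two of its sections, a device familiar from the method of Frankl and R\"odl.$^{(19)}$ For $Z\subset G_r(V)$ and an orthonormal pair $(u,w)$ in $V$, put
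\[
Z^{u,w}=\{Q\in G_{r-1}(V\cap\{u,w\}^\perp):\ Q+u\in Z\ \text{ or }\ Q+w\in Z\}.
\]

\noindent\textbf{Lemma 3.} \textit{Let $r\ge r_0$ and $\dim V\ge2r$, and let $Z\subset G_r(V)$ be a Borel set with $\sigma(Z)\ge e^{-\kappa r}$. Then the pairs $(u,w)$ such that $\sigma(Z^{u,w})\ge e^{-\kappa(r-1)}$ have measure at least $9\kappa$.}

\smallskip
\noindent\textit{Proof.} Passing to a subset, we may assume that $\sigma(Z)=z=e^{-\kappa r}$. With $Q$ uniform in $G_{r-1}(V\cap\{u,w\}^\perp)$, put
\[
\psi(u,w)=\Prob(Q+u\in Z)/z,\qquad W(u,w)=\sigma(Z^{u,w})/z .
\]
Then $W(u,w)\le\psi(u,w)+\psi(w,u)$, and Lemma 2 gives $\E W\ge1+33\kappa$.

Condition a uniform basis of $V$ on the event that its first $r$ vectors span a member of $Z$. The resulting density $f$ has $D(f)=\kappa r$. For each $s\le r$, the pair of columns $(s,r+s)$ has marginal density $\psi$. Lemma 1 therefore gives $D(\psi)\le2\kappa$. The tangent to $h$ at $t=e$ shows that $(t-2)_+\le h(t)$. Consequently $\E(W-4)_+\le4\kappa$, and
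\[
1+29\kappa\le\E\min(W,4)\le e^\kappa+3\Prob(W\ge e^\kappa).
\]
Since $e^\kappa\le1+2\kappa$, we obtain $\Prob(W\ge e^\kappa)\ge9\kappa$, as claimed. $\square$

\medskip
\noindent\textbf{Lemma 4.} \textit{Let $r_0\le k\le10^{-7}d$. Let $B\subset U(d)$ be a Borel set invariant under permutations of the first $d-1$ columns, and let $Z\subset G_k(\C^d)$ be a Borel set. If both have measure at least $e^{-\kappa k}$, there is a basis $b\in B$ such that $k$ of the vectors $b_1,\dots,b_{d-1}$ span a member of $Z$.}

\smallskip
\noindent\textit{Proof.} We choose successively mutually orthogonal unit vectors $u_1,w_1,u_2,w_2,\dots$ After $i$ pairs have been chosen, let $V_i$ be their orthogonal complement. Let $B_i$ be the set of bases of $V_i$ that complete $(u_1,w_1,\dots,u_i,w_i)$ to a member of $B$. It is invariant under permutations of all its columns but the last. Put $Z_0=Z$ and $Z_i=Z_{i-1}^{u_i,w_i}\subset G_{k-i}(V_i)$. By construction, each member of $Z_i$ extends to a member of $Z$ on adding one vector from each of the $i$ pairs. We claim that the pairs can be chosen so that
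\[
\sigma(B_i)\ge2^{-i}e^{-\kappa k},\qquad\sigma(Z_i)\ge e^{-\kappa(k-i)} \tag{8}
\]
for $0\le i\le k-r_0$.

Suppose that (8) holds for some $i<k-r_0$. The normalized indicator $f$ of $B_i$ has $D(f)=-\log\sigma(B_i)\le k$. There are at least $0.4\,d$ disjoint pairs of columns that avoid the last one, and all have the same marginal density $\chi$. By Lemma 1,
\[
D(\chi)\le\frac{2k}{0.4\,d}\le\frac\kappa2 .
\]
Since $h(t)>1/7$ for $t\le1/2$, the pairs with $\chi(u,w)<1/2$ have measure at most $3.5\,\kappa$. The pairs supplied by Lemma 3 for $Z_i$ have measure at least $9\kappa$, so one of them has $\chi\ge1/2$. Take it as $(u_{i+1},w_{i+1})$. Then $\sigma(B_{i+1})=\chi(u_{i+1},w_{i+1})\,\sigma(B_i)$, and (8) holds for $i+1$.

Now let $i=k-r_0$. The set $Z_i$ consists of subspaces of dimension $r_0$ and has measure at least $1/e$. There are at least $0.9\,d/r_0$ disjoint blocks of $r_0$ columns that avoid the last one. Their common marginal density $\chi$ under the normalized indicator of $B_i$ satisfies
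\[
D(\chi)\le\frac{2kr_0}{0.9\,d}<0.23 .
\]
By Jensen's inequality, $\sigma\{\chi>0\}\ge e^{-D(\chi)}>1-1/e$. Hence some orthonormal $r_0$-frame both spans a member of $Z_i$ and has $\chi>0$. The latter condition means that it can be completed to a basis in $B_i$. Together with the chosen pairs, this gives the required $b\in B$. $\square$

\medskip
\noindent\textit{Proof of Proposition 1.} For $d<10^{13}$ the bound exceeds 1. Otherwise take $k=\lfloor10^{-7}d\rfloor$. Let $B$ be the set of bases such that, for every $\Delta$ with $k$ elements, $v(P_\Delta)=1$ if and only if $d\in\Delta$. Let $Z$ be the set of $k$-dimensional subspaces whose projections have value 1. The last $k$ vectors of a uniform basis span a uniform subspace, which lies in $Z$ whenever the basis lies in $B$. Thus $\sigma(Z)\ge\sigma(B)$.

If $\sigma(B)\ge e^{-\kappa k}$, Lemma 4 gives a basis in $B$ and a set $\Delta$ with $k$ elements such that $d\notin\Delta$ and $v(P_\Delta)=1$. This contradicts the definition of $B$. The set in the proposition is covered by $d$ copies of $B$ with permuted columns, so its measure is at most
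\[
d\,e^{-\kappa k}\le2d\,e^{-cd}. \qquad\square \tag{9}
\]

For Proposition 2 we show that the number of basis vectors with value 1 is almost binomial. As in the work of Klartag and Regev,$^{(20)}$ we remove one dimension at a time and use the spectrum of the spherical Radon transform.

\medskip
\noindent\textit{Proof of Proposition 2.} Let $E$ be the set of unit vectors $u$ with $v(|u\rangle\langle u|)=1$, and put $q=\sigma(E)$. Let $p$ be the probability that a uniform basis has exactly one vector in $E$. We may assume $p\ge1/e$. Condition on this event and apply Lemma 1 to single columns. The marginal $f_1$ of a column has $D(f_1)\le2/d$, and gives $E$ probability $1/d$. By Jensen's inequality and $\log t\ge1-1/t$,
\[
\frac2d\ge\frac1d\log\frac1{dq}+\Big(1-\frac1d\Big)\log\frac{1-1/d}{1-q}\ge\frac{dq-1-\log(dq)}{d}.
\]
It follows that $q\le5/d$.

Now reveal the vectors of an unconditioned uniform basis one at a time. When the remaining space has dimension $n$, let $g$ be the indicator of $E$ on its unit sphere, and let $q_n$ be the mean of $g$. Thus $q_d=q$, and the next vector $u$ lies in $E$ with conditional probability $q_n$. For $n\ge2$ we have $q_{n-1}=(Tg)(u)$, where $T$ averages over the unit vectors orthogonal to $u$. In particular, $q_d,q_{d-1},\dots,q_1$ is a martingale.

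The phase-invariant function $g$ is an orthogonal sum of spherical harmonics $g_j$ of bidegree $(j,j)$. Their zonal functions are the normalized Jacobi polynomials $P_j^{(n-2,0)}(2|\langle u,w\rangle|^2-1)$.$^{(21)}$ Evaluating these at $u\perp w$ shows that $T$ multiplies $g_j$ by $(-1)^j/\binom{n+j-2}{j}$. This number has modulus $1/(n-1)$ for $j=1$, and at most $2/(n(n-1))$ for $j\ge2$.

The first component has the form $g_1(u)=\langle u,Mu\rangle$, with $M$ Hermitian and traceless. The moments of the sphere give
\[
\|g_1\|_2^2=\frac{\tr M^2}{n(n+1)},\qquad
\|g_1\|_4^4=\frac{3(\tr M^2)^2+6\tr M^4}{n(n+1)(n+2)(n+3)}\le9\|g_1\|_2^4 .
\]
By H\"older's inequality, $\|g_1\|_2^2=\langle g,g_1\rangle\le q_n^{3/4}\sqrt3\,\|g_1\|_2$, so $\|g_1\|_2^2\le3q_n^{3/2}$. Therefore
\[
\E(q_{n-1}-q_n)^2\le\frac{3\,\E q_n^{3/2}}{(n-1)^2}+\frac{4q}{(n-1)^4}. \tag{10}
\]

Put $w_s=\E(q_s-q)^2$. For $n\ge s$ we have $w_n\le w_s$, and hence
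\[
\E q_n^{3/2}\le q^{1/2}(\E q_n^2)^{1/2}\le q^{1/2}(q+w_s^{1/2}).
\]
Martingale increments are orthogonal, so summing Eq.~(10) over $n>s$ gives
\[
w_s\le\frac{6q^{3/2}}s+\frac{6q^{1/2}w_s^{1/2}}s+\frac{8q}{s^3}.
\]
The middle term is at most $w_s/2+18q/s^2$. Thus $w_s\le12q^{3/2}/s+52q/s^2$, and $q\le5/d$ implies
\[
\sum_{s=1}^d\E|q_s-q|\le\sum_{s=1}^dw_s^{1/2}=O(d^{-1/4}). \tag{11}
\]

At each step, couple the indicator that the next vector lies in $E$ with a Bernoulli variable of mean $q$, independent of the past, so that the two differ with conditional probability $|q_n-q|$. By Eq.~(11), the two sequences coincide except with probability $O(d^{-1/4})$. Hence
\[
p\le dq(1-q)^{d-1}+O(d^{-1/4})\le(1-1/d)^{d-1}+O(d^{-1/4}),
\]
which is $1/e+O(d^{-1/4})$. $\square$
\medskip

This completes the proof of the theorem. Some remarks on its meaning and scope follow.

(i) The objective description envisaged in Ref.~3 exists in every finite dimension, but it must leave almost all objects of a large system undetected. For $N$ qubits, the average detection probability of a complete measurement is doubly exponentially small in $N$, whatever the state. Even with our crude constant, it is below $10^{-33}$ for fifty qubits. In infinite dimension no positive lower bound can hold for all observables. The upper bounds do not use Eq.~(1), so they cannot be avoided by changing the quantum probabilities. They also apply to local models. Our two constructions are noncontextual, but we do not claim that their registration rules split between distant detectors.

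(ii) The gap between Eqs.~(2) and (3) comes from properties of high rank. For any $k$ with $r_0\le k\le10^{-7}d$, the proof of Proposition 1 gives the bound $d\,e^{-\kappa k}$ from consistency on projections of rank $k$ alone. The proposition can also be read as a state-independent KS test. A random basis is chosen, and the values of all its spectral projections are checked for consistency. QM passes with certainty, while a measurable noncontextual assignment passes with probability $e^{-\Omega(d)}$. The first model shows that no choice of contexts can reduce the best noncontextual probability below $2^{1-d}$.

(iii) Two assumptions are used. The first is that the value of a property depends only on its projection. Without it, each observable could be given an independent outcome, and the model would be contextual in the KS sense. The second is joint measurability, which lets a model make predictions when the observable is drawn from a continuous distribution. We do not know whether the same bounds follow from a finite set of contexts. We have also allowed registration to depend on the whole microstate, and not only on the values $v$. This strengthens the upper bounds, and both constructions use that freedom. The constant $c$ has not been optimized, and the exact exponential rate in Eq.~(2) remains open.

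Finally, Lemma 4 can be compared with the sampling theorem of Klartag and Regev.$^{(20)}$ That theorem shows that a random subspace sees approximately the correct measure of a subset of the sphere, and spherical caps prevent such a statement for sets much smaller than $e^{-\sqrt d}$. Lemma 4 asks only for one exact incidence, which may be chosen among exponentially many. This is why it holds for sets of measure $e^{-cd}$, and why the cost of an objective description has an exponent linear in the dimension.

\bigskip
\noindent\textbf{References}
\begin{enumerate}\itemsep0pt
\item J. S. Bell, Rev. Mod. Phys. \textbf{38}, 447 (1966).
\item S. Kochen and E. P. Specker, J. Math. Mech. \textbf{17}, 59 (1967).
\item C. Garola, \textit{Embedding QM into an objective framework}, arXiv preprint (March 2003).
\item P. M. Pearle, Phys. Rev. D \textbf{2}, 1418 (1970).
\item A. Fine, Synthese \textbf{50}, 279 (1982).
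\item C. Garola and S. Sozzo, arXiv:quant-ph/0703260; C. Garola, M. Persano, J. Pykacz and S. Sozzo, arXiv:1209.4028.
\item J.-\AA. Larsson, \textit{A Kochen-Specker inequality}, arXiv:quant-ph/0006134.
\item S. Massar, Phys. Rev. A \textbf{65}, 032121 (2002).
\item S. Massar and S. Pironio, \textit{Violation of local realism vs detection efficiency}, arXiv:quant-ph/0210103.
\item C. de Gois, T. S. R. Santos and C. Vieira, \textit{Quantum communication and Bell nonlocality require infinite classical communication to simulate}, arXiv:2609.04182.
\item D. M. Appleby, Stud. Hist. Philos. Mod. Phys. \textbf{36}, 1 (2005).
\item H. Granstr\"om, \textit{An incomplete Kochen-Specker colouring}, arXiv:quant-ph/0612103.
\item P. Frankl and R. M. Wilson, Combinatorica \textbf{1}, 357 (1981).
\item E. A. Carlen, E. H. Lieb and M. Loss, J. Geom. Anal. \textbf{14}, 487 (2004).
\item F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, \textit{Correlation and Brascamp-Lieb inequalities for Markov semigroups}, arXiv:0907.2858.
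\item G. Kindler and R. O'Donnell, \textit{Gaussian noise sensitivity and Fourier tails}, Proc. 27th IEEE Conference on Computational Complexity (2012).
\item E. Nelson, J. Funct. Anal. \textbf{12}, 211 (1973).
\item S. Janson, \textit{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
\item P. Frankl and V. R\"odl, Trans. Amer. Math. Soc. \textbf{300}, 259 (1987).
\item B. Klartag and O. Regev, \textit{Quantum one-way communication can be exponentially stronger than classical communication}, Proc. 43rd ACM Symposium on Theory of Computing (2011).
\item G. B. Folland, Proc. Amer. Math. Soc. \textbf{47}, 401 (1975).
\end{enumerate}

\end{document}
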